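\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\too}{\longrightarrow}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Hmo}{\mathsf{Hmo}}
\newcommand{\dgcat}{\mathsf{dgcat}}

\title[The fundamental theorem via evaluation at one]{The fundamental theorem via\\ a Koszul complex and evaluation at one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tabuada's fundamental theorem for derived Morita invariant, localizing, and $\bbA^1$-homotopy invariant functors on dg categories. It uses one exact sequence, which is checked by hand, one polynomial homotopy, and the substitution $t=1$. It needs neither noncommutative motives nor the projective line, and works over every commutative ring.
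\end{abstract}

\maketitle

\section{Statement of results}

Fix a commutative ring $k$, and write $\otimes$ for $\otimes_k$. A {\em dg category} is a category enriched in cochain complexes of $k$-modules; our reference is Keller's survey \cite{ICM}. Let $\dgcat$ be the category of small dg categories. We regard dg algebras as dg categories with one object, and set $\cA[t]:=\cA\otimes k[t]$ and $\cA[t,t^{-1}]:=\cA\otimes k[t,t^{-1}]$. Following Tabuada \cite{Fundamental}, consider three conditions on a functor $E:\dgcat\to\cT$ with triangulated target:
\begin{itemize}
\item[(i)] {\em Derived Morita invariance.} If a dg functor $f$ induces an equivalence of derived categories, then $E(f)$ is invertible.
\item[(ii)] {\em Localization.} For each exact sequence $0\to\cA\to\cB\to\cC\to0$ of dg categories (see \S\ref{sec:exact}), the induced morphisms fit into a distinguished triangle
$$E(\cA)\too E(\cB)\too E(\cC)\stackrel{\partial}{\too}\Sigma E(\cA)\,.$$
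\item[(iii)] {\em $\bbA^1$-homotopy invariance.} For each $\cA$, the inclusion $\cA\to\cA[t]$ induces an isomorphism $E(\cA)\simeq E(\cA[t])$.
\end{itemize}
The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Fundamental theorem]\label{thm:main}
Let $k$ be a commutative ring and let $E$ satisfy {\em (i)-(iii)}. Then, for every small dg category $\cA$,
$$E(\cA[t,t^{-1}])\simeq E(\cA)\oplus\Sigma E(\cA)\,.$$
\end{theorem}

The theorem applies to homotopy $K$-theory and, over a field of characteristic zero, to periodic cyclic homology; see \cite[\S\S2-3]{Fundamental}. For ordinary algebras these two cases go back to Weibel \cite{Weibel} and Kassel \cite{Kassel}, respectively.

Theorem~\ref{thm:main} is due to Tabuada, who proved it in \cite[Theorem~1.1]{Fundamental} over a field of characteristic zero. He obtains an exact sequence with quotient $\cA[t,t^{-1}]$ by combining results of Keller \cite[\S4.1]{Keller98} and Drinfeld \cite[Proposition~1.6.3]{Drinfeld}. The longest step, \cite[Lemma~4.2]{Fundamental}, shows that the resulting triangle splits. It uses the category of noncommutative motives $\Hmo_0$, whose morphisms are Grothendieck groups of bimodules, together with its universal property and its monoidal structure. The later proof over an arbitrary ring \cite[Corollary~2.1]{Orbit} passes through dg orbit categories and again uses noncommutative motives. The derivation from the Gysin triangle in \cite[\S1]{Gysin} quotes the same splitting lemma. A second route, which gives information even without (iii), uses a Mayer-Vietoris triangle for the projective line and the semi-orthogonal decomposition of its derived category; see \cite[Theorem~4.2]{Regularity}, and \cite{Saunier,KK} for $\infty$-categorical Bass-Heller-Swan theorems.

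The proof in \S\ref{sec:proof} makes two simplifications. First, the splitting lemma is not needed: evaluation at $t=1$ is defined on $\cA[t,t^{-1}]$, and by (iii) it already provides a retraction of $E(\cA[t])\to E(\cA[t,t^{-1}])$. So there is no morphism to compute, and no additivity theorem is used. Second, we check the exact sequence directly, for all $\cA$ at once, by a calculation with $2\times2$ matrices. This replaces the cited results of Keller and Drinfeld. We take for granted only the generalities on derived categories listed in \S\ref{sec:exact}.

The individual ingredients are known. The exact sequence is the one used in \cite{Fundamental}, and our verification is the standard compact generation argument of \cite{Keller94,Neeman}. Lemma~\ref{lem:homotopy} is the Swan-Weibel homotopy trick, a special case of \cite[Lemma~4.1]{Fundamental}. Evaluation at $t=1$ is how Quillen splits the localization sequence for the $G$-theory of Laurent polynomials \cite[\S6, Theorem~8]{Quillen}. Our contribution is the observation that these suffice: Quillen's argument goes through for $E$, with a homotopy in place of d\'evissage.

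\section{Exact sequences of dg categories}\label{sec:exact}

In this section we recall the definition of an exact sequence and three general facts. We write $\cD(\cA)$ for the derived category of right dg $\cA$-modules, $\widehat{x}:=\cA(-,x)$ for the module represented by an object $x$, and $\Hom$ for complexes of morphisms.

Let $\Hmo$ be the localization of $\dgcat$ at the dg functors appearing in (i). A functor satisfying (i) descends to $\Hmo$, and condition (ii) refers to sequences in $\Hmo$. A sequence $\cA\to\cB\to\cC$ in $\Hmo$ with zero composite is {\em exact} if the induced functors
$$\cD(\cA)\stackrel{F}{\too}\cD(\cB)\stackrel{Q}{\too}\cD(\cC)$$
have the following properties: $F$ is fully faithful, its essential image is the kernel of $Q$, and $Q$ induces an equivalence $\cD(\cB)/\ker Q\simeq\cD(\cC)$; see \cite[\S4.6]{ICM}.

\begin{itemize}
\item[(a)] A strictly full triangulated subcategory of $\cD(\cA)$ which contains all the $\widehat{x}$ and is closed under direct sums is the whole of $\cD(\cA)$; see \cite[\S4.2]{Keller94}.
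\item[(b)] A dg functor $x\mapsto X_x$ from $\cA$ to cofibrant perfect $\cB$-modules defines a morphism $\cA\to\cB$ in $\Hmo$, which is zero if all the $X_x$ are acyclic. The induced functor $F:\cD(\cA)\to\cD(\cB)$ sends $\widehat{x}$ to $X_x$ and has a right adjoint $G$, given by $(GM)(x)=\Hom(X_x,M)$. The unit $\widehat{y}\to GF\widehat{y}$ consists of the maps $\cA(x,y)\to\Hom(X_x,X_y)$. See \cite[\S3.8 and \S4.6]{ICM}.
\item[(c)] A triangulated functor with a fully faithful right adjoint identifies its target with the Verdier quotient of its source by its kernel; see \cite[Proposition~I.1.3]{GZ}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For any dg category $\cB$, the evaluations $\ev_0,\ev_1:\cB[t]\to\cB$ are both left inverse to the inclusion $\cB\to\cB[t]$. Hence (iii) gives
\begin{equation}\label{eq:ev}
E(\ev_0)=E(\ev_1):E(\cB[t])\stackrel{\sim}{\too}E(\cB)\,.
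\end{equation}
Let $\Lambda:=k[\xi]/(\xi^2)$, with $\xi$ in degree $1$ and zero differential.

\begin{lemma}\label{lem:homotopy}
The dg functor $p:\cA\otimes\Lambda\to\cA$, $\xi\mapsto0$, induces an isomorphism $E(\cA\otimes\Lambda)\simeq E(\cA)$.
\end{lemma}

\begin{proof}
The inclusion $i:\cA\to\cA\otimes\Lambda$ satisfies $pi=\id$. The dg functor
$$h:\cA\otimes\Lambda\too(\cA\otimes\Lambda)[t]\,,\qquad \xi\mapsto\xi t\,,$$
satisfies $\ev_0h=ip$ and $\ev_1h=\id$. By \eqref{eq:ev}, $E(ip)=\id$ as well.
\end{proof}

Next, let $K$ be the Koszul complex $k[t]\stackrel{t}{\to}k[t]$, placed in degrees $-1$ and $0$. In the basis given by its two generators, in this order, consider the $k[t]$-linear endomorphisms
$$\xi=\begin{pmatrix}0&0\\1&0\end{pmatrix}\,,\qquad \eta=\begin{pmatrix}0&1\\0&0\end{pmatrix}\,,$$
of degrees $1$ and $-1$. The differential of $K$ is $t\xi$, and we have $\xi^2=0$ and $\xi\eta+\eta\xi=1$. The dg algebra $\End_{k[t]}(K)$ is free over $k[t]$ on $1,\xi,\eta,\xi\eta$. Its differential is the graded commutator with $t\xi$, so
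$$d(1)=d(\xi)=0\,,\qquad d(t^n\eta)=t^{n+1}\,,\qquad d(t^n\xi\eta)=-t^{n+1}\xi\qquad(n\geq0)\,.$$
Thus $\Lambda=k\oplus k\xi$ is a dg subalgebra, and the remaining $k$-basis elements cancel in pairs. In other words, as complexes of $k$-modules,
\begin{equation}\label{eq:End}
\End_{k[t]}(K)=\Lambda\oplus(\text{a contractible complex})\,.
\end{equation}

For $x\in\cA$, the $\cA[t]$-module $K_x:=\cA(-,x)\otimes K$ is the cone of $t$ on a representable module, so it is cofibrant and perfect. The action of $\Lambda$ on $K$ makes $x\mapsto K_x$ a dg functor on $\cA\otimes\Lambda$. By (b), it defines a morphism $\kappa:\cA\otimes\Lambda\to\cA[t]$ in $\Hmo$. Let $j:\cA[t]\to\cA[t,t^{-1}]$ be the inclusion.

\begin{proposition}\label{prop:exact}
The following sequence of dg categories is exact:
$$0\too\cA\otimes\Lambda\stackrel{\kappa}{\too}\cA[t]\stackrel{j}{\too}\cA[t,t^{-1}]\too0\,.$$
\end{proposition}

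\begin{proof}
Let $F$ and $Q$ be the functors induced by $\kappa$ and $j$ on derived categories, and let $G$ be the right adjoint of $F$. By (b) and the Yoneda lemma,
$$(GM)(x)=\Hom_{k[t]}(K,M(x))\,,$$
which is a shift of the cone of $t:M(x)\to M(x)$. In particular, $G$ preserves direct sums, and $GM=0$ if and only if $t$ acts invertibly on the cohomology of $M$.

{\em The functor $Q$ is a Verdier quotient.} We have $QM=M[t^{-1}]$, and no resolution is needed since inverting $t$ is exact. The right adjoint of $Q$ is restriction along $j$. It is fully faithful, because the counit $N[t^{-1}]\to N$ is an isomorphism for every $\cA[t,t^{-1}]$-module $N$. Now apply (c).

{\em The functor $F$ is fully faithful.} On representable modules, the unit $\id\to GF$ is given by the inclusions
$$\cA(x,y)\otimes\Lambda\too\Hom_{k[t]}(K,\cA(x,y)\otimes K)=\cA(x,y)\otimes\End_{k[t]}(K)\,.$$
These are homotopy equivalences by \eqref{eq:End}. Since $GF$ preserves direct sums, (a) shows that the unit is invertible on every object.

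{\em The image of $F$ is the kernel of $Q$.} Each $K_x[t^{-1}]$ is the cone of an isomorphism, so $j\kappa=0$ and $QF=0$. Conversely, suppose that $QM=0$, and let $C$ be the cone of the counit $FGM\to M$. Since the unit is invertible, $G$ inverts the counit, and so $GC=0$. Thus $t$ acts invertibly on $H^\ast C$, which gives $H^\ast C=(H^\ast C)[t^{-1}]=H^\ast(QC)$. But $QC=0$, because $QM=0$ and $QF=0$. Hence $C=0$ and $M\simeq FGM$.
\end{proof}

We can now conclude. By Proposition~\ref{prop:exact} and conditions (i)-(ii), there is a distinguished triangle
$$E(\cA\otimes\Lambda)\too E(\cA[t])\stackrel{E(j)}{\too}E(\cA[t,t^{-1}])\stackrel{\partial}{\too}\Sigma E(\cA\otimes\Lambda)\,.$$
Let $r:\cA[t,t^{-1}]\to\cA$ be evaluation at $t=1$. Then $rj=\ev_1$, so $E(r)E(j)$ is invertible by \eqref{eq:ev}. Thus $E(j)$ is a split monomorphism and the triangle splits. Explicitly, for each $T\in\cT$ the long exact sequence obtained by applying $\cT(T,-)$ breaks into short exact sequences, split by $E(r)$. Therefore $(E(r),\partial)$ is an isomorphism. Combining it with Lemma~\ref{lem:homotopy}, we obtain the isomorphism
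$$\big(E(r),\ \Sigma E(p)\circ\partial\big):E(\cA[t,t^{-1}])\stackrel{\sim}{\too}E(\cA)\oplus\Sigma E(\cA)\,.$$
This proves Theorem~\ref{thm:main}.\qed

\end{document}
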